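\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\complex}{{\mathbb C}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\cala}{{\cal A}}
\newcommand{\calw}{{\cal W}}
\newcommand{\hstar}{*_{\hbar}}
\newcommand{\ih}{\frac{i}{\hbar}}
\newcommand{\diffh}{\frac{d}{d\hbar}}
\newcommand{\lauh}{[\hbar^{-1},\hbar]]}
\newcommand{\tf}{\tilde{f}}
\let\phi=\varphi

\begin{document}

\title{{\bf Hochschild cohomology and the derivative of a star-product:
a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Weinstein and Xu which expresses
the Hochschild class of the $\hbar$-derivative of a star-product on a
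symplectic manifold in terms of its characteristic class. The Fedosov
complex has a contracting homotopy which commutes with right
multiplication by flat sections. Commutators with this homotopy give a
closed formula, in every degree, for a quasi-isomorphism from
differential forms to Hochschild cochains. The theorem is then obtained
by applying the grading derivation of the Weyl algebra to the equations
for flat sections and for the Weyl curvature. The Moyal-Weyl product is
worked out as an example.
\end{abstract}

\section{Introduction}

A star-product \cite{BFFLS} on a symplectic manifold $M$ is determined
up to equivalence by the characteristic class $cl(\cala)$ of its algebra
$\cala$, a formal series with coefficients in $H^2(M)$
\cite{BCG,Deligne,F2,NT}. The derivative of the product with respect to
$\hbar$ is a Hochschild 2-cocycle $c$. Weinstein and Xu \cite{WX}
constructed an isomorphism
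$\Phi:H^2(\cala,\cala)\to H^2(M)\lauh$ and proved that
$$\Phi[c]=-i\hbar^2\diffh\, cl(\cala).$$

Their construction of $\Phi$ rests on the vanishing of the Hochschild
cohomology of the Weyl algebra and on a double complex of fiberwise
cochains. Dolgushev \cite{Do} carried it out in all degrees, with
products, using a homotopy derived from the Koszul resolution. The value
$\Phi[c]$ is found in \cite{WX} by a computation in which many terms
cancel for no visible reason. There is also a \v{C}ech version of the
theory, due to Deligne \cite{Deligne} and explained by Gutt and Rawnsley
\cite{GR}. In that setting Neumaier \cite{Ne} obtained the Weyl
curvature directly, by lifting local Liouville vector fields to the Weyl
bundle and comparing the lifts on overlaps with a deformed Cartan
formula.

Our aim here is to prove the theorem for every star-product, including
the fact that $\Phi$ is an isomorphism, without fiberwise cochains, the
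cohomology of the Weyl algebra, or patching. We use two standard results,
both of which are also used in \cite{WX}. One is the Fedosov description
of star-products, which is needed to define $cl(\cala)$. The other is
the Hochschild-Kostant-Rosenberg theorem for the commutative algebra
$C^\infty(M)$.

We begin by writing down the inverse of $\Phi$. Fedosov's contracting
homotopy \cite[Theorem 5.2.5]{F2} is built from commutative
multiplication by the fiber coordinates. If left Moyal-Weyl
multiplication is used instead, one gets a homotopy $h$ which is a map of
right $\cala$-modules. Up to a sign and a projection, the cochain
attached to a $k$-form $\alpha$ is then
$$(a_1,\dots,a_k)\longmapsto
\Big(\ih\Big)^k[a_1,h]\cdots[a_k,h]\,\alpha .$$
Modulo $\hbar$ this is the Hochschild-Kostant-Rosenberg map, and so it
induces an isomorphism. The closest earlier construction is that of
Sharapov and Skvortsov \cite{SS1,SS2}, who produce Hochschild cocycles by
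applying a homotopy and the coboundary alternately to an invariant
element of a resolution. For the Vasiliev resolution in \cite{SS1}, as
here, only the first term of the coboundary fails to commute with the
homotopy. What we add is a homotopy with this property for the Fedosov
complex of an arbitrary symplectic manifold.

It then remains to find the form corresponding to $c$. We use the same
auxiliary objects $H$ and $K$ as Weinstein and Xu, but each of the three
identities which they satisfy now takes one line. The reason is that the
operator called $\rho$ in \cite{WX} is a multiple of the grading operator
of the Weyl algebra, and hence a derivation. This derivation is well
known (see for instance \cite{Ne}, and the rescaling argument in
\cite{GLL}). The device of differentiating Fedosov's equations appears,
with other derivations, in \cite{AMS,BNW,Ne}.

In the final section we compute both sides of the formula for the
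Moyal-Weyl product, as a check on signs and constants.

\section{Deformation quantization}

This section fixes the notation for Fedosov's construction
\cite{F1,F2}. Our normalizations agree with those of \cite{WX}. Functions
and forms are complex valued, and repeated indices are summed.

Write $\omega=\frac12\omega_{jk}dx^j\wedge dx^k$ for the symplectic form,
let $\pi^{jk}\omega_{kl}=\delta^j_l$, and put
$X_f=\pi^{jk}\frac{\partial f}{\partial x^j}\frac{\partial}{\partial x^k}$.
A star-product is an associative deformation
$f\hstar g=fg+\sum_{l\geq1}\hbar^lC_l(f,g)$ with unit $1$, in which the
$C_l$ are bidifferential operators\footnote{The order of a
multidifferential operator may be required to be bounded either locally
or globally. Either convention can be used throughout.} and
$\ih(f\hstar g-g\hstar f)=X_fg+O(\hbar)$. We write $\cala$ for
$C^\infty(M)[[\hbar]]$ with this product.

The fiber at $x$ of the Weyl bundle $W$ consists of the formal power
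series in $\hbar$ and in linear coordinates $y^j$ on $T_xM$, with the
product
$$u*v=\exp\Big(-\frac{i\hbar}{2}\pi^{jk}
\frac{\partial}{\partial y^j}\frac{\partial}{\partial z^k}\Big)
u(y)v(z)\Big|_{z=y}.$$
Let $\Gamma W\otimes\Lambda^q$ be the space of $W$-valued $q$-forms, and
let $\calw^q=(\Gamma W\otimes\Lambda^q)[\hbar^{-1}]$. Commutators of forms
are graded. Forms which do not involve $y$ are called {\em scalar}; they
are central.

Give $y^j$ {\em weight} 1 and $\hbar$ weight 2. Ordinary forms have
weight 0, and weights add under $*$. An operator has weight $\geq m$ if
it raises weights by at least $m$. We write $u\equiv v$ if all terms of
$u-v$ have positive weight.

A torsion-free symplectic connection induces a covariant derivative
$\partial$ on $\calw^*$. It is a derivation which preserves weights, and
$\partial^2=\ih[R,\cdot\,]$, where the 2-form $R$ is quadratic in $y$ and
independent of $\hbar$. A {\em Fedosov connection} is a derivation
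\begin{equation}\label{eq:D}
D=\partial+[A,\cdot\,],\qquad A=\ih(\omega_{jk}y^jdx^k+\gamma),
\end{equation}
where $\gamma\in\Gamma W\otimes\Lambda^1$ has weight $\geq3$, such that
the {\em Weyl curvature} $\Omega$, defined by
\begin{equation}\label{eq:curv}
\ih R+\partial A+A*A=-\ih\Omega,
\end{equation}
is scalar. In that case $D^2=0$, and $\Omega=\omega+O(\hbar)$ is closed.
The operator $D$ preserves $\Gamma W\otimes\Lambda^*$, equals $d$ on
scalar forms, and has the form
\begin{equation}\label{eq:delta}
D=-\delta+(\mbox{weight}\geq0),\qquad
\delta=dx^j\wedge\frac{\partial}{\partial y^j}.
\end{equation}
Let $W_D=\{a\in\Gamma W: Da=0\}$ be the algebra of flat sections.

\begin{thm}[\cite{F2,NT,Xu}]\label{thm:fedosov}
For every star-product there are a Fedosov connection $D$ and an
isomorphism of $\complex[[\hbar]]$-algebras $\cala\to W_D$,
$f\mapsto\tf$, such that the coefficients of $\tf$ are differential
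operators applied to $f$, and $\tf|_{y=0}=Tf$ with $T=1+O(\hbar)$.
\end{thm}

The {\em characteristic class} is $cl(\cala)=[\Omega]/\hbar$. We fix $D$
and the isomorphism, and identify $\cala$ with $W_D$. For
$f\in C^\infty(M)$, the part of weight 0 of the equation $D\tf=0$ gives
\begin{equation}\label{eq:taylor}
\tf=f+y^j\frac{\partial f}{\partial x^j}+(\mbox{weight}\geq2).
\end{equation}

The second result we quote is the Hochschild-Kostant-Rosenberg theorem
for smooth functions \cite{Vey,CGD}; see also \cite[Theorem 6.1]{DESW}.

\begin{thm}\label{thm:hkr}
Send a $k$-vector field $Z$ to the cochain
$\frac{1}{k!}Z(df_1,\dots,df_k)$. This induces an isomorphism from the
space of $k$-vector fields onto the $k$-th cohomology of the complex of
multidifferential Hochschild cochains of the commutative algebra
$C^\infty(M)$.
\end{thm}

\section{Hochschild cohomology}

A {\em $k$-cochain with values in $\calw^q$} is a multilinear map
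$\phi:C^\infty(M)^k\to\calw^q$ whose coefficients with respect to $y$ and
$\hbar$ are multidifferential operators, the powers of $\hbar$ being
bounded below. We extend it $\hbar$-linearly to $\cala[\hbar^{-1}]$. Its
coboundary is
\begin{eqnarray*}
(b\phi)(a_0,\dots,a_k)&=&\ih\Big(a_0*\phi(a_1,\dots,a_k)
+\sum_{j=1}^{k}(-1)^j\phi(a_0,\dots,a_{j-1}*a_j,\dots,a_k)\\
&&\qquad+\,(-1)^{k+1}\phi(a_0,\dots,a_{k-1})*a_k\Big).
\end{eqnarray*}
Operators on $\calw^*$ act on cochains through their values. We have
$b^2=0$, and $Db=bD$ because the $a_j$ are flat.

Both $f\mapsto\tf$ and its inverse $a\mapsto T^{-1}(a|_{y=0})$ are given
by differential operators. Hence the cochains whose values are flat
elements of $\calw^0$ are exactly the formal Laurent series of
multidifferential operators on $M$. They form the complex
$C^*(\cala,\cala)$ whose cohomology is, as in \cite{WX}, the Hochschild
cohomology $H^*(\cala,\cala)$.

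\begin{thm}\label{thm:iso}
Formula (\ref{eq:psi}) below defines a map $\Psi$ from scalar $k$-forms
to $C^k(\cala,\cala)$ which satisfies $b\Psi=\Psi d$ and induces an
isomorphism
$$H^k(M)\lauh\cong H^k(\cala,\cala)\qquad\mbox{for all }k\geq0.$$
\end{thm}

Call a $\complex\lauh$-linear operator $S$ {\em right linear} if
$S(u*a)=(Su)*a$ for all $a\in\cala$, and write
$[a,S]u=a*Su-S(a*u)$. If $S$ is right linear, then all terms of
$b(S\phi)-S(b\phi)$ cancel except the first pair. Therefore
\begin{equation}\label{eq:key}
b(S\phi)(a_0,\dots,a_k)=\ih[a_0,S]\,\phi(a_1,\dots,a_k)
\qquad\mbox{whenever } b\phi=0.
\end{equation}
Let $\iota_j$ denote contraction with $\partial/\partial x^j$.

\begin{lem}\label{lem:h}
There are right linear operators $h:\calw^q\to\calw^{q-1}$, $q\geq1$,
taking cochains to cochains, such that
$$Dh+hD=1\qquad\mbox{on }\calw^q,\ q\geq1.$$
Moreover $h=h_1+(\mbox{weight}\geq2)$, where $h_1$ has weight $1$, is
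$C^\infty(M)$-linear, and sends a scalar $q$-form $\alpha$ to
$-\frac1q y^j\iota_j\alpha$.
\end{lem}
\pf Put
$$\kappa u=y^j*\iota_ju,\qquad N=-(D\kappa+\kappa D).$$
These operators do not depend on the coordinates and are right linear.
Since $D^2=0$, $N$ commutes with $D$. By (\ref{eq:delta}),
$N=N_0+(\mbox{weight}\geq1)$, where
$$N_0u=(\delta\kappa+\kappa\delta)u
=dx^j\wedge\iota_ju+y^j*\frac{\partial u}{\partial y^j}
=dx^j\wedge\iota_ju+y^j\frac{\partial u}{\partial y^j}.$$
The last equality holds because
$\pi^{jk}\partial^2u/\partial y^j\partial y^k=0$. So $N_0$ multiplies a
$q$-form of degree $p$ in $y$ by $p+q$. For $q\geq1$ it follows that $N$
is invertible on $\Gamma W\otimes\Lambda^q$, and hence on $\calw^q$, with
$$N^{-1}=\sum_{m\geq0}(1-N_0^{-1}N)^mN_0^{-1}.$$
In each weight this is a finite sum of differential operators. Now take
$h=-\kappa N^{-1}$ and $h_1=-\kappa N_0^{-1}$. Then
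$Dh+hD=-(D\kappa+\kappa D)N^{-1}=1$. \qed

On $\calw^0$ put $P=1-hD$. Since $DP=(1-Dh)D=hD^2=0$, this is a right
linear projection onto the flat sections. For $a\in\cala$ put
$I_a=\ih[a,h]$. Left multiplication by $a$ commutes with $D$, so
\begin{equation}\label{eq:I}
DI_a=-I_aD\ \mbox{ on }\calw^q,\ q\geq1,\qquad\quad
\ih[a,P]=-I_aD\ \mbox{ on }\calw^0.
\end{equation}
For a scalar $k$-form $\alpha$ and $0\leq j\leq k$, define
\begin{equation}\label{eq:psi}
\alpha_j(a_1,\dots,a_j)=I_{a_1}\cdots I_{a_j}\alpha,\qquad\quad
\Psi\alpha=(-1)^{k(k+1)/2}P\alpha_k .
\end{equation}

\begin{pro}\label{pro:psi}
\begin{enumerate}
\item[(i)] $b\Psi=\Psi d$.
\item[(ii)] If $\alpha$ and $f_1,\dots,f_k$ do not depend on $\hbar$, then
$$(\Psi\alpha)(f_1,\dots,f_k)
=\frac{1}{k!}\,\alpha(X_{f_1},\dots,X_{f_k})+O(\hbar).$$
\end{enumerate}
\end{pro}
\pf (i) Since $\alpha$ is central, $b\alpha_0=0$. By (\ref{eq:key}) and
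induction,
\begin{equation}\label{eq:step}
\alpha_{j+1}=b(h\alpha_j)\qquad(j<k),
\end{equation}
and every $\alpha_j$ is a cocycle. Using (\ref{eq:key}) once more, and
then (\ref{eq:I}), we get
$$b(P\alpha_k)(a_0,\dots,a_k)=-I_{a_0}DI_{a_1}\cdots I_{a_k}\alpha
=(-1)^{k+1}I_{a_0}\cdots I_{a_k}d\alpha.$$
The left side is flat, so $P$ does not change the right side. Thus
$b(P\alpha_k)=(-1)^{k+1}P(d\alpha)_{k+1}$, which is (i).

(ii) Let $f\in C^\infty(M)$. Since $[f,h_1]=0$, the operator $[\tf,h]$ has
weight $\geq2$, and so $I_{\tf}$ has weight $\geq0$. For an ordinary
$q$-form $\alpha$ with $q\geq1$, Equations (\ref{eq:step}) and
(\ref{eq:taylor}) give
$$I_{\tf}\,\alpha=\ih[\tf,h\alpha]\equiv
\ih\Big[y^j\frac{\partial f}{\partial x^j},\,-\frac1qy^l\iota_l\alpha\Big]
=-\frac1q\,\iota_{X_f}\alpha .$$
For a $k$-form, $k$ applications of this formula yield
$$\alpha_k(\tf_1,\dots,\tf_k)\equiv
\frac{(-1)^k}{k!}\,\alpha(X_{f_k},\dots,X_{f_1})
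=\frac{(-1)^{k(k+1)/2}}{k!}\,\alpha(X_{f_1},\dots,X_{f_k}).$$
The operator $P$ has weight $\geq0$, and $Pg=g-h\,dg\equiv g$ for
$g\in C^\infty(M)$. To finish, set $y=0$ and apply $T^{-1}$: the terms of
positive weight become $O(\hbar)$. \qed

\noindent{\bf Proof of Theorem \ref{thm:iso}.}
By Proposition \ref{pro:psi}, $\Psi$ is a chain map from power series of
forms, with differential $-i\hbar d$, to power series of
multidifferential operators, with differential $-i\hbar b$. Modulo
$\hbar$, the first differential is zero and the second is the Hochschild
coboundary of $C^\infty(M)$. The reduction of $\Psi$ is the map of Theorem
\ref{thm:hkr}, once forms are identified with multivector fields by
$\omega$. So the mapping cone of $\Psi$ is exact modulo $\hbar$. Each
cocycle of the cone is therefore a coboundary plus $\hbar$ times another
cocycle. Iterating and summing the resulting power series, we see that
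the cone is exact. It stays exact when $\hbar$ is inverted, and then the
factor $-i\hbar$ has no effect on cohomology. \qed

We define $\Phi:H^k(\cala,\cala)\to H^k(M)\lauh$ to be the inverse of this
isomorphism. In degree 2 it can be evaluated as follows.

\begin{pro}\label{pro:recipe}
Let $\phi\in C^2(\cala,\cala)$. Suppose that a $1$-cochain $H$ with values
in $\calw^0$, a form $K\in\calw^1$ and a scalar $2$-form $\beta$ satisfy
\begin{equation}\label{eq:recipe}
bH=\phi,\qquad D(Ha)=\ih[K,a]\quad(a\in\cala),\qquad DK=\beta .
\end{equation}
Then $\Phi[\phi]=[\beta]$. More precisely, $\phi=\Psi\beta+bY$, where
$Y=P(H+b(hK))\in C^1(\cala,\cala)$.
\end{pro}
\pf We have $d\beta=D^2K=0$, and the middle equation says that $DH=-bK$.
By Lemma \ref{lem:h} and (\ref{eq:step}),
$$D(H+b(hK))=-b(K-DhK)=-b(h\beta)=-\beta_1 .$$
Hence $Y=H+b(hK)+h\beta_1$, and $bY=\phi+\beta_2$. In particular $\beta_2$
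has flat values, so $\Psi\beta=-P\beta_2=-\beta_2$. \qed

\noindent{\bf Remark.} Proposition \ref{pro:recipe} shows that $\Phi$ is
the isomorphism of \cite[Theorem 3.2]{WX}. There the image of $[\phi]$ is
defined to be $[DK]$, where $H$ is a bundle map on $W$ whose fiberwise
coboundary restricts to $\phi$, where
$D\circ H-H\circ D=\ih[K,\cdot\,]$, and where $DK$ is scalar. On flat
sections these are the equations (\ref{eq:recipe}).\footnote{We take the
sign of $K$ from \cite[Proposition 4.5 and Corollary 4.6]{WX}, where the
coboundary of a 0-cochain $K$ is $\ih[K,\cdot\,]$. The general formula for
the coboundary, read literally in degree 0, has the opposite sign and
would replace their $\Phi$ by $-\Phi$.}

\medskip
\noindent{\bf Remark.} Although we shall not need it, $\Phi$ is
independent of the choices made in Theorem \ref{thm:fedosov}. Take a good
cover of $M$. By Theorem \ref{thm:iso}, over each nonempty finite
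intersection both the scalar forms and the Hochschild cochains are
resolutions of $\complex\lauh$. Weil's procedure \cite{Weil} therefore
assigns a \v{C}ech class to every closed form and to every Hochschild
cocycle. Since $\Psi$ commutes with restrictions and fixes constants,
$\alpha$ and $\Psi\alpha$ receive the same class. The class of a
Hochschild cocycle is defined without reference to $D$, and the class of
a form determines its de Rham class.

\section{Derivative of a star-product}

Let $c=\sum_{l\geq1}l\hbar^{l-1}C_l\in C^2(\cala,\cala)$, so that
$c(f,g)=\diffh(f\hstar g)$ for $f,g\in C^\infty(M)$. We now come to
\cite[Theorem 4.1]{WX}.

\begin{thm}\label{thm:main}
For every star-product on a symplectic manifold, $c$ is a cocycle and
$$\Phi[c]=-i\hbar^2\diffh\,cl(\cala).$$
\end{thm}
\pf The operator
$$E=\hbar\frac{\partial}{\partial\hbar}
+\frac12\,y^j\frac{\partial}{\partial y^j}$$
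multiplies each term by half its weight. Consequently it is a derivation
of $*$, it commutes with $\partial$, and it annihilates $\ih R$. Apply it
to the equation $\partial a+[A,a]=0$ for a flat section, and to Equation
(\ref{eq:curv}). The results are
\begin{equation}\label{eq:E}
D(Ea)=-[EA,a],\qquad\quad
D(EA)=-i\hbar\diffh\Big(\frac{\Omega}{\hbar}\Big).
\end{equation}

Let $e$ be the operator $\hbar\diffh$ on $C^\infty(M)[[\hbar]]$, carried
over to $W_D$ by $f\mapsto\tf$. By the definition of $c$,
\begin{equation}\label{eq:e}
e(a*a')=ea*a'+a*ea'+\hbar\,c(a,a').
\end{equation}
Put
$$H=i(e-E):W_D\to\Gamma W,\qquad K=\hbar\,EA,\qquad
\beta=-i\hbar^2\diffh\Big(\frac{\Omega}{\hbar}\Big).$$
Since $e$ and $E$ differentiate factors from $\complex[[\hbar]]$ in the
same way, $H$ is $\complex[[\hbar]]$-linear. For $f\in C^\infty(M)$ we
have $H\tf=-iE\tf$, so $H$ is a 1-cochain. As $E$ is a derivation,
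(\ref{eq:e}) gives
$$bH=\ih\cdot i\cdot(-\hbar c)=c .$$
As $ea$ is flat, (\ref{eq:E}) gives
$$D(Ha)=i[EA,a]=\ih[K,a],\qquad\quad DK=\beta .$$
These are the equations (\ref{eq:recipe}) for $\phi=c$. Hence
$\Phi[c]=[\beta]$. \qed

Following \cite{WX}, call a power series $X$ of differential operators a
{\em quantum Liouville operator} if $\hbar\diffh+X$ is a derivation of
$\cala$. We recover the existence criterion of
\cite[Corollary 4.10]{WX}, together with a formula.

\begin{cor}
Quantum Liouville operators exist precisely when $cl(\cala)$ does not
depend on $\hbar$. In that case $\beta=d\eta$ for a power series $\eta$ of
$1$-forms, and one such operator is
$$X=i\Psi\eta+iP(H+b(hK)).$$
\end{cor}
\pf By (\ref{eq:e}), the condition on $X$ is $bX=ic$. If it holds, then
$\diffh cl(\cala)=0$ by Theorem \ref{thm:main}. Conversely, if
$\diffh cl(\cala)=0$, then the power series
$\beta=i(\Omega-\hbar\diffh\Omega)$ is exact, and the displayed operator
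satisfies $bX=ic$ by Proposition \ref{pro:recipe}. Its first term has no
negative powers of $\hbar$ by Proposition \ref{pro:psi}(ii). Neither does
the second, because $H$ and $K$ have none, and $h$, $P$ and
$\ih[a,\cdot\,]$ do not introduce any. \qed

\section{An example}

Let $M$ be $\reals^{2n}$ or a torus, with a constant symplectic form and
the Moyal-Weyl product. We may take $D=d-\delta$. Then $\Omega=\omega$,
and $\tf$ is the Taylor series of $f(x+y)$.

On forms with coefficients independent of $x$ we have $N=N_0$, and so
$h=h_1$. If $\alpha$ is a constant $q$-form and $X_f^l$ are the components
of $X_f$, it follows that
$$I_{\tf}\,\alpha=\ih\Big[\tf,-\frac1qy^l\iota_l\alpha\Big]
=-\frac1q\,\iota_l\alpha*\widetilde{X^l_f},$$
with no remainder. Since the operators $I_a$ are right linear, we can
iterate this formula. For a constant 2-form
$\alpha=\frac12\alpha_{lm}dx^l\wedge dx^m$ it gives
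$$(\Psi\alpha)(f,g)=\frac12\,\alpha_{lm}\,X_f^l\hstar X_g^m .$$
The form in Theorem \ref{thm:main} is $\beta=i\omega$, and
$\omega_{lm}\pi^{jl}\pi^{km}=-\pi^{jk}$. Therefore
$$(\Psi\beta)(f,g)=-\frac i2\,\pi^{jk}\,
\frac{\partial f}{\partial x^j}\hstar\frac{\partial g}{\partial x^k}.$$
Differentiating the exponential in the Moyal-Weyl formula with respect to
$\hbar$ gives the same expression. So in this case $c=\Psi\beta$ holds
already for the cocycles.

\end{document}
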